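\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A circle theorem for discrete $\beta$ ensembles]{Half-filled discrete $\beta$ ensembles: a circle theorem and the conductor--insulator transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
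When the eigenvalue density of a $\beta$ ensemble is restricted to a lattice, determinant and Pfaffian formulas are known only for special $\beta$. We place $N$ particles on $2N$ arbitrary points of a circle or a line, and prove that for every real $\beta\ge2$ the partition function in a staggered field has all its zeros on the unit circle. For equally spaced points this is the circle conjecture made by Forrester in 1988 for the two-component log-gas. In that case, and for every $\beta>2$, we show further that the limiting zero distribution has the whole circle as its support. The pressure is therefore singular at exactly one positive fugacity. At every other fugacity the gas is an insulator, with bounded number variance. The threshold $\beta=2$ is sharp. The main tool is a maximum principle which trades a decrease of $\beta$ for a quasiconformal motion of the lattice, and so compares every $\beta\ge2$ with the discrete unitary ensemble.
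\end{abstract}

\maketitle

\section{Introduction}
\subsection{Discrete ensembles for general $\beta$}
The invariant ensembles of random matrix theory have eigenvalue densities proportional to
\begin{equation}\label{1.1}
\prod_{l=1}^N w(x_l)\prod_{1\le j<k\le N}|x_k-x_j|^\be,
\end{equation}
with $\be=1,2$ or $4$. Confining the $x_l$ to a lattice gives the discrete ensembles. For $\be=2$ these are determinantal. Forrester and Li \cite{FL} treat symplectic versions on the linear and exponential lattices, with a shifted product of differences. For classical weights they express the skew orthogonal polynomials and the kernel through their $\be=2$ counterparts. On the linear lattice the shifted product admits loop equations for every $\be$, and these give Gaussian fluctuations for slowly varying weights \cite{BGG}.

The lattice has a much stronger effect when the weight varies on the scale of its spacing. This regime lies outside the theory of \cite{BGG}, and exact formulas reach only isolated values of $\be$. We will show that at half filling the unitary ensemble nevertheless controls the direct restriction of \eqref{1.1} for all real $\be\ge2$.

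Let $\al_1<\dots<\al_{2N}<\al_1+2\pi$, and put $z_j=e^{i\al_j}$ and $p(z)=\prod_j(z-z_j)$. A configuration is an $N$-element subset $X$ of $\{1,\dots,2N\}$. Write $s_j=1$ for $j\in X$ and $s_j=-1$ otherwise. We give $X$ the weight
\begin{equation}\label{1.2}
W(X)=\prod_{j\in X}|p'(z_j)|^{-\be/2}\prod_{\substack{j,k\in X\\ j<k}}|z_j-z_k|^\be\ \propto\prod_{1\le j<k\le 2N}|z_j-z_k|^{\be s_js_k/4}.
\end{equation}
For equally spaced points $|p'(z_j)|$ is constant, and \eqref{1.2} is the discrete circular ensemble of Gaudin \cite{Ga73}. For general points it is the square of a Jastrow state of Haldane--Shastry type \cite{SP}. The linear and exponential lattices are included by a M\"obius map; see Section \ref{examples}.

Let $X_0$ be the set of even sites, for which $s_j^0=(-1)^j$. Put $\nu_j=(s_j-s_j^0)/2$. Thus a particle on an odd site has charge $\nu_j=1$, a vacancy on an even site has charge $\nu_j=-1$, and the total charge is zero. Define
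\begin{equation}\label{1.3}
\Xi_{\be,\al}(u)=\sum_X\frac{W(X)}{W(X_0)}\prod_{j=1}^{2N}u_j^{|\nu_j|}.
\end{equation}
We write $\langle f\rangle_u$, or more fully $\langle f\rangle_{\be,\al,u}$, for the normalised average of $f(X)$ with these complex weights.

\subsection{The two-component log-gas and its zeros}
Setting every $u_j$ equal to $\xi^{1/2}$ gives a polynomial of degree $N$,
\begin{equation}\label{1.4}
\Xi_N(\xi)=\sum_X\frac{W(X)}{W(X_0)}\,\xi^{|X\setminus X_0|}=\xi^N\,\Xi_N(1/\xi).
\end{equation}
The second equality comes from the symmetry $s\mapsto-s$. For equally spaced points, $\Xi_N$ is the grand partition function of a neutral log-gas whose positive and negative charges occupy interlacing sublattices, and $\xi$ is the scaled fugacity; see \eqref{4.1}.

Forrester \cite{F88} solved this gas at $\be=2$ and $\be=4$. He conjectured that the zeros are negative for $\be<2$ and lie on the unit circle for $\be>2$. He proved that at $\be=4$ they pinch the positive axis as $N\to\infty$, and conjectured the same at larger $\be$. The correlations on the two solvable isotherms, and the expected division into conducting and insulating phases, are discussed in \cite{F89,F90}.

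The Lee--Yang theorem \cite{LY} does not apply, because the couplings between the staggered spins $(-1)^js_j$ have both signs. Even integers $\be$ can be reached from $\be=2$ by Asano contraction, which multiplies polynomials coefficient by coefficient \cite{Ru}. This gives no information on other powers. Results of a different type hold on the other side of $\be=2$: the generating polynomial of \eqref{1.1} is real stable for $\be=1$ \cite{Pu} and Lorentzian for $\be\le2$ \cite{Zh}. A threshold independent of the fugacity was predicted for a related model by Schmid \cite{Sc}. For the lattice log-gas with arbitrary integer charges, the two phases are established in \cite{FZ,Gar} at sufficiently low and sufficiently high temperature.

Our aim is to treat the whole range $\be\ge2$. Theorem \ref{main} states that for arbitrary points
\begin{equation}\label{1.5}
\Xi_{\be,\al}(u)\ne0\qquad\text{whenever }\be\ge2\text{ and }|u_1|,\dots,|u_{2N}|<1.
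\end{equation}
By \eqref{1.4} this proves the circle conjecture. For equally spaced points and every $\be>2$, Theorem \ref{support} shows that the limiting zero distribution has full support, so the pressure is singular at $\xi=1$ and at no other $\xi>0$. Theorem \ref{insulator} shows that for $\xi\ne1$ the number of particles in an arc has bounded variance. At $\be=2$ this variance grows logarithmically for every $\xi>0$. Thus an arbitrarily weak modulation of the weight removes the logarithmic fluctuations as soon as $\be$ exceeds $2$. All three theorems rest on the maximum principle of Proposition \ref{maxp}.

\section{Preliminary: The unitary ensemble at half filling}
Here we derive the three properties of $\be=2$ which will later be extended to larger $\be$. Subscripts ${\rm o}$ and ${\rm e}$ refer to the odd and even sites. We write $U_{\rm o},U_{\rm e}$ and $Z_{\rm o},Z_{\rm e}$ for the corresponding diagonal matrices with entries $u_j$ and $z_j$.

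Let $M$ be the $2N\times N$ matrix with entries $|p'(z_j)|^{-1/2}z_j^k$, $0\le k\le N-1$. For $\be=2$ the weight $W(X)$ is the squared modulus of the minor of $M$ with rows $X$. Writing each $z_j-z_k$ in terms of a sine shows that $p'(z_j)$ is a constant multiple of $(-1)^jz_j^{N-1}|p'(z_j)|$. Also $\sum_jz_j^m/p'(z_j)=0$ for $0\le m\le 2N-2$. Hence
\[
\sum_j(-1)^j\frac{z_j^m}{|p'(z_j)|}=0\qquad(|m|\le N-1),
\]
which says that $M_{\rm o}^*M_{\rm o}=M_{\rm e}^*M_{\rm e}$. Therefore $O=M_{\rm o}M_{\rm e}^{-1}$ is unitary. It sends the weighted values of a polynomial of degree less than $N$ at the even sites to its weighted values at the odd sites. Consequently $Z_{\rm o}O-OZ_{\rm e}$ annihilates the values of polynomials of degree less than $N-1$. Applying the Cauchy--Binet formula to $M_{\rm e}^*U_{\rm e}^{-1}M_{\rm e}+M_{\rm o}^*U_{\rm o}M_{\rm o}$ now gives the following.

\begin{proposition}\label{P2.1}
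The matrix $O$ is unitary, $Z_{\rm o}O-OZ_{\rm e}$ has rank at most one, and
\begin{equation}\label{2.1}
\Xi_{2,\al}(u)=\det(1+T),\qquad T=U_{\rm e}O^*U_{\rm o}O.
\end{equation}
\end{proposition}

Two observables will be needed. The first is the polarisation
\begin{equation}\label{2.2}
\mathcal E=\exp\Big(\frac i2\sum_js_j\al_j\Big)=e^{i\psi/2}\prod_jz_j^{\nu_j},\qquad \psi=\sum_j(-1)^j\al_j\in(0,2\pi).
\end{equation}
The second is the charge $Q_I=\sum_{j\in I}\nu_j$ of a proper arc $I=\{a,a+1,\dots,b\}$, with indices read cyclically. To such an arc we attach the cross ratio
\[
\gamma_I=\frac{|z_{a-1}-z_b|\,|z_a-z_{b+1}|}{|z_{a-1}-z_a|\,|z_b-z_{b+1}|}\ge1.
\]
It equals $1$ if $I$ or its complement is a single site.

\begin{proposition}\label{P2.2}
Let $\be=2$ and $|u_j|\le r<1$ for all $j$. Then, with an absolute constant $C$,
\begin{equation}\label{2.3}
\Xi_{\be,\al}(u)\ne0,\qquad \im\langle\mathcal E\rangle_u>0,\qquad |\langle Q_I\rangle_u|\le\frac{C\log(2\gamma_I)}{1-r^2}.
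\end{equation}
\end{proposition}

\begin{proof}
The first statement holds because $\|T\|\le r^2$.

Inserting $\prod_jz_j^{\nu_j}$ into \eqref{1.3} replaces \eqref{2.1} by $\det(1+RT)$, where $R=O^*Z_{\rm o}OZ_{\rm e}^{-1}$. This matrix is unitary, has determinant $e^{-i\psi}$, and differs from the identity by rank one. So $R=1+(e^{-i\psi}-1)vv^*$ for a unit vector $v$, and
\[
\langle\mathcal E\rangle_u=\cos\frac\psi2+i\sin\frac\psi2\;v^*(1-T)(1+T)^{-1}v.
\]
The last factor has positive real part, which gives the second statement.

Let $P$ be the coordinate projection onto $I$. Differentiating \eqref{2.1} gives
\[
\langle Q_I\rangle_u=\Tr\big[(1+T)^{-1}U_{\rm e}O^*U_{\rm o}(PO-OP)\big].
\]
It thus suffices to bound by $C\log(2\gamma_I)$ the trace norm of each of the two blocks $B$ of $O$ which connect $I$ to its complement. Since $\|B\|\le1$, we may assume that both arcs have at least two sites. We use the rational approximation argument of \cite{BT}.

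The matrix $(z_j-z_k)B_{jk}$ has rank at most one. Let $m$ be a M\"obius function which is finite on the row arc and nonzero on the column arc. Then multiplying $B_{jk}$ by $m(z_j)/m(z_k)$ changes $B$ by rank at most one, and preserves the preceding property. Choose a M\"obius coordinate $x$ in which the row arc is $[1,Y]$ and the column arc is $[-Y,-1]$. Then $\gamma_I=(Y+1)^2/4Y$, so $Y\le4\gamma_I$. The function
\[
\prod_{0\le l\le\log_2Y}\frac{x-2^l}{x+2^l}
\]
has degree $d\le1+\log_2Y$. Its modulus is at most $1/3$ on the first arc and at least $3$ on the second. Using its $n$-th power, we see that $B$ is within $9^{-n}$ in norm of a matrix of rank at most $nd$. The singular values of $B$ therefore sum to at most $9d/8$.
\end{proof}

\begin{remark}\label{R2.3}
By \eqref{2.1}, $\Xi_N(\xi)=(1+\xi)^N$ at $\be=2$. Differentiating twice shows that for real $\chi$ and $\xi>0$,
\[
\Var\sum_j\chi(j)\nu_j=\frac{\xi}{(1+\xi)^2}\Tr(O^*\chi_{\rm o}O-\chi_{\rm e})^2.
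\]
So every such variance is $4\xi/(1+\xi)^2$ times its value at $\xi=1$. For equally spaced points, the case $\xi=1$ converges locally to the discrete sine process, whose number variance grows logarithmically.
\end{remark}

\section{The circle theorem for general $\beta$}
We embed \eqref{1.2} in the family of all pair interactions. Let $\mathcal S$ be the space of real symmetric matrices indexed by $0,1,\dots,2N$, with scalar product $A\cdot B=\sum_{j,k}A_{jk}B_{jk}$. The index $0$ serves only for the polarisation. Define $V(\be,\al)\in\mathcal S$ to have zero diagonal and
\begin{equation}\label{3.1}
V_{jk}=-\frac\be4\log|z_j-z_k|,\qquad V_{0j}=\frac{\al_j}2\qquad(j,k\ge1,\ j\ne k).
\end{equation}
With the convention $s_0=0$ we then have $W(X)\propto\exp(-\frac12s^\top Vs)$.

We first show that the gradient in $V$ of an extremal zero, suitably signed, has at most one negative eigenvalue. Signature conditions of this kind are familiar from the theory of stable and Lorentzian polynomials \cite{BH}. We then show that, for such a gradient, a decrease of $\be$ can always be compensated by moving the points.

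\subsection{Extremal zeros}
\begin{definition}
Put $\mathbf1=(0,1,\dots,1)^\top$. Let $\mathcal L$ consist of those $\Gamma\in\mathcal S$ which have zero diagonal, satisfy $\Gamma\mathbf1=0$, and are positive semidefinite on some hyperplane of $\mathbb R^{2N+1}$. A continuous real function $\eta$ on an open subset of $\mathcal S$ is called admissible if, at every point $V$ and for every $\Gamma\in\mathcal S$, the inequality
\begin{equation}\label{3.2}
\eta(V+B)\le\eta(V)-\Gamma\cdot B+O(|B|^2)\qquad(B\to0)
\end{equation}
implies $\Gamma\in\mathcal L$.
\end{definition}

Our admissible functions come from the zeros of finite exponential sums
\begin{equation}\label{3.3}
F_V(\theta)=\sum_\omega c_\omega\exp\Big(\frac12\omega^\top V\omega+\omega^\top\theta\Big),\qquad\omega,\theta\in\mathbb C^{2N+1}.
\end{equation}

\begin{lemma}\label{L3.2}
Suppose that $F_V(\theta^*)=0$ and $\partial_eF_V(\theta^*)\ne0$ for a real vector $e$. For small real $\delta$ and small $B\in\mathcal S$, define $t(\delta,B)$ near $0$ by $F_{V+B}(\theta^*+\delta+te)=0$. Write $\im t(0,B)=-\Gamma\cdot B+O(|B|^2)$. If $\im t(\delta,0)\le0$ for all small $\delta$, then $\Gamma$ is positive semidefinite on a hyperplane.
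\end{lemma}

\begin{proof}
The function $\im t(\delta,0)$ has a maximum at $0$, so the gradient of $t(\delta,0)$ there is real. Its kernel contains a hyperplane. For $\delta$ in this kernel, differentiating twice gives $\partial_\delta^2t=-\partial_\delta^2F/\partial_eF$. By \eqref{3.3}, the derivative of $F_V$ in the direction $B=\delta\delta^\top$ is $\frac12\partial_\delta^2F$. Hence $\delta^\top\Gamma\delta=-\frac12\im\partial_\delta^2t\ge0$.
\end{proof}

Given complex numbers $c(X)$ with $c(X_0)\ne0$, put
\[
P^c_V(u)=\sum_Xc(X)e^{-\frac12s^\top Vs}\prod_ju_j^{|\nu_j|}.
\]
Let $r_c\in(0,1]$ be the least $r\le1$ for which $P^c_V$ has a zero with $|u_1|=\dots=|u_{2N}|=r$. Take $r_c=1$ if there is no such $r$. Define
\[
\eta_c(V)=-\log r_c.
\]

For the second example fix $0<r<1$. Let $P_V$ correspond to $c(X)=1$, and let $\widetilde P_V$ correspond to $c(X)=\exp(\frac12V_{00}+i\sum_jV_{0j}s_j)$. Consider the open set of $V$ for which neither polynomial vanishes on the closed polydisc of radius $r$. There let $\Lambda_V=\log(\widetilde P_V/P_V)$, with the branch $\Lambda_V(0)=\frac12V_{00}+i\sum_jV_{0j}s_j^0$. Define
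\[
\eta_\pm(V)=\max_{|u_1|=\dots=|u_{2N}|=r}\pm\im\Lambda_V(u).
\]

\begin{proposition}\label{P3.3}
The functions $\eta_c$, $\eta_+$ and $\eta_-$ are admissible.
\end{proposition}

\begin{proof}
Continuity of $\eta_\pm$ is clear. For $\eta_c$, note that the polynomial $\lambda^{2N}P^c_V(\zeta/\lambda)$ in $\lambda$ has leading coefficient $P^c_V(0)\ne0$. Its zeros are therefore continuous in $V$ and $\zeta$, and $\zeta$ ranges over the compact unit torus.

Suppose that \eqref{3.2} holds. All three functions are independent of the diagonal of $V$. Since $\sum_js_j=0$, they are also unchanged on adding $\mathbf1a^\top+a\mathbf1^\top$ to $V$, for any real vector $a$. So $\Gamma$ has zero diagonal and $\Gamma\mathbf1=0$. To find the hyperplane, substitute $u_j=\exp(-2is_j^0\theta_j)$, so that $\prod_ju_j^{|\nu_j|}=\exp(i\sum_j(s_j-s^0_j)\theta_j)$.

Consider first $\eta=\eta_c$. If $\eta(V)=0$ then $V$ is a minimum, and $\Gamma=0$. Otherwise choose a zero $\theta^*$ with all $|u_j|=r_c$. Up to a nonvanishing factor, $P^c_V$ is a sum \eqref{3.3} with $\omega=is$. Take $e=-s^0/2$, so that a shift by $te$ multiplies every $u_j$ by $e^{it}$. By the definition of $\eta$, for real $\delta$,
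\begin{equation}\label{3.4}
F_{V+B}(\theta^*+\delta+te)=0\quad\Longrightarrow\quad\eta(V+B)\ge\eta(V)+\im t.
\end{equation}

The function $g(t)=F_V(\theta^*+te)$ is not identically zero, because $P^c_V(0)\ne0$. Suppose that it vanishes to order $m\ge2$ at $0$. Take $B=\eps^2ee^\top$, and let $G$ be a standard Gaussian variable. Then $F_{V+B}(\theta^*+\eps te)=\mathbb E\,g(\eps t+\eps G)$. After division by $\eps^m$ this converges locally uniformly to a nonzero multiple of $\mathbb E(t+G)^m$. The latter is a Hermite polynomial in $it$, and has a zero with $\im t>0$. By Hurwitz's theorem and \eqref{3.4}, $\eta(V+B)-\eta(V)$ is at least a positive multiple of $\eps$. This contradicts \eqref{3.2}, so the zero is simple.

Now \eqref{3.4} with $B=0$ gives the hypothesis of Lemma \ref{L3.2}. Comparing \eqref{3.4} at $\delta=0$ with \eqref{3.2} shows that the two matrices called $\Gamma$ agree. Hence $\Gamma\in\mathcal L$.

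For $\eta=\eta_\pm$ use $P_V+e^{\theta_0}\widetilde P_V$. Up to a nonvanishing factor it is a sum \eqref{3.3} with $\omega=(\tau,is_1,\dots,is_{2N})$ and $\tau\in\{0,1\}$. It has a simple zero at $\theta_0=i\pi-\Lambda_V(u)$. Choose $u$ attaining the maximum, and take $e=\mp(1,0,\dots,0)$. Then \eqref{3.4} holds for small $\delta$, $B$ and $t$, and we conclude in the same way.
\end{proof}

\subsection{Deformation of the lattice}
Let $\mu$ be a measurable function on the unit disc $\D$ with $|\mu|\le1$. The associated infinitesimal quasiconformal deformation \cite{Ah} is the Cauchy transform
\[
f_\mu(z)=\frac1\pi\int_\D\frac{\mu(w)}{w-z}\,d^2w.
\]
Define real functions $\kappa_\mu$, $b_\mu$, and a motion of the lattice, by
\begin{equation}\label{3.5}
e^{-ix}\big(f_\mu(e^{ix})-f_\mu(0)\big)=\kappa_\mu(x)+ib_\mu(x),\qquad\dot\al_j=b_\mu(\al_j).
\end{equation}
Put $v_j(w)=1/(w-z_j)$. By partial fractions, $\frac1\pi\int_\D\mu v_jv_k$ is the divided difference of $f_\mu$ at $z_j,z_k$. Since $z_j/(z_j-z_k)=\frac12-\frac i2\cot\frac{\al_j-\al_k}2$, we obtain for $j\ne k$
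\begin{equation}\label{3.6}
\begin{aligned}
\re\frac1\pi\int_\D\mu v_jv_k\,d^2w&=\frac{\kappa_\mu(\al_j)+\kappa_\mu(\al_k)}2+\frac d{dt}\log|z_j-z_k|,\\
\im\frac1\pi\int_\D\frac{\mu v_j}w\,d^2w&=\dot\al_j.
\end{aligned}
\end{equation}

On the closed disc we have $|f_\mu|\le2$. The divided difference formula also gives $|f_\mu(z)-f_\mu(z')|\le C|z-z'|\log(4/|z-z'|)$. So the fields $b_\mu$ are bounded and log-Lipschitz, uniformly in $\mu$, and \eqref{3.5} has unique solutions. An angular gap $g$ between neighbouring points obeys $|\dot g|\le Cg\log(8/g)$, so it stays bounded away from zero for bounded times.

Let $\mathcal R_t(\al)$ be the closure of the set of lattices which can be reached from $\al$ in time at most $t$ by following finitely many fields $b_\mu$ in turn. By the above it is a compact set of lattices with distinct points.

\begin{lemma}\label{L3.4}
For $\al'\in\mathcal R_t(\al)$ one has $\log(2\gamma_I(\al'))\le e^{Ct}\log(2\gamma_I(\al))$, with an absolute constant $C$.
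\end{lemma}

\begin{proof}
We may assume that the four points defining $\gamma=\gamma_I$ are distinct. By \eqref{3.6},
\[
\frac d{dt}\log\gamma=\re\frac1\pi\int_\D\mu\,(v_{a-1}-v_{b+1})(v_b-v_a)\,d^2w.
\]
The integral of $|(v_{a-1}-v_{b+1})(v_b-v_a)|$ over the whole plane is M\"obius invariant. Sending the four points to $0,1,\gamma,\infty$ turns it into
\[
\int_{\mathbb C}\frac{(\gamma-1)\,d^2w}{|w|\,|w-1|\,|w-\gamma|}\le C\log(2\gamma).
\]
Gronwall's inequality completes the proof.
\end{proof}

The next lemma is where the logarithmic form of the interaction is used.

\begin{lemma}\label{L3.5}
For every $\Gamma\in\mathcal L$ and every $(\be,\al)$ there is a $\mu$ with $|\mu|\le1$ having the following property. If $\dot\be=-\be$ and $\al$ moves by \eqref{3.5}, then $\Gamma\cdot\frac d{dt}V(\be,\al)\le0$ at the given point.
\end{lemma}

\begin{proof}
Put $v_0(w)=2i/(\be w)$ and $v=(v_0,\dots,v_{2N})$. Suppose that $\Gamma$ is positive semidefinite on the hyperplane with normal $a$. Choose a measurable real $\varphi(w)$ with $\re(e^{i\varphi}a^\top v)=0$, and set $\mu=e^{2i\varphi}$. The real vector $y=\re(e^{i\varphi}v)$ lies in the hyperplane, so
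\begin{equation}\label{3.7}
0\le2y^\top\Gamma y=\sum_{j\ne k}\Gamma_{jk}\re\big(v_j\bar v_k+\mu v_jv_k\big).
\end{equation}
Each term is integrable over $\D$. Expanding in powers of $w$ gives, for distinct $j,k\ge1$,
\[
\re\frac1\pi\int_\D v_j\bar v_k\,d^2w=-\log|z_j-z_k|,\qquad\int_\D v_0\bar v_j\,d^2w=0.
\]
Integrate \eqref{3.7} and use \eqref{3.6}. The terms containing $\kappa_\mu$ cancel because $\Gamma\mathbf1=0$. What remains is
\[
0\le\sum_{\substack{j,k\ge1\\ j\ne k}}\Gamma_{jk}\Big(\frac d{dt}\log|z_j-z_k|-\log|z_j-z_k|\Big)-\frac4\be\sum_{j\ge1}\Gamma_{0j}\dot\al_j.
\]
By \eqref{3.1}, the right-hand side equals $-\frac4\be\,\Gamma\cdot\frac d{dt}V(\be,\al)$.
\end{proof}

\subsection{Relationship between general $\beta$ and the unitary ensemble}
Fix $\be\ge2$ and $\al$, and write $\mathcal R=\mathcal R_{\log(\be/2)}(\al)$.

\begin{proposition}\label{maxp}
Let $\eta$ be admissible on an open set containing the compact set $\mathcal K=\{V(\be',\al'):2\le\be'\le\be,\ \al'\in\mathcal R\}$. Then
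\[
\eta(V(\be,\al))\le\max_{\al'\in\mathcal R}\eta(V(2,\al')).
\]
\end{proposition}

\begin{proof}
As $\eta$ need not be differentiable, we regularise it by sup-convolution \cite{LL}. Let $\mathcal K'$ be a compact neighbourhood of $\mathcal K$ in the domain of $\eta$, and put
\[
\eta^\eps(V)=\max_{V'\in\mathcal K'}\big(\eta(V')-|V-V'|^2/\eps\big).
\]
For $V\in\mathcal K$ any maximiser has $|V-V'|=O(\eps^{1/2})$. Thus $\eta^\eps\to\eta$ uniformly on $\mathcal K$, and for small $\eps$ the maximiser is interior to $\mathcal K'$. Then \eqref{3.2} holds at $V'$ with $\Gamma=2(V-V')/\eps$, and so $\Gamma\in\mathcal L$. Using the same $V'$ as a competitor at $V+B$ gives
\begin{equation}\label{3.8}
\eta^\eps(V+B)\ge\eta^\eps(V)-\Gamma\cdot B-|B|^2/\eps.
\end{equation}

Fix a small $\eps$, and divide the time interval $[0,\log(\be/2)]$ into steps of length $h$. At time $t$ the coupling is $\be e^{-t}$. At the start of each step choose $\Gamma$ as above for the current matrix $V$, and choose $\mu$ by Lemma \ref{L3.5}. Follow \eqref{3.5} during that step.

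The fields $b_\mu$ are uniformly bounded and equicontinuous, and the lattice remains in $\mathcal R$. So the increment of $V$ in one step is $h\dot V+o(h)$, uniformly over all steps and choices. By \eqref{3.8}, $\eta^\eps$ decreases by at most $o(h)$ in each step. The path ends at coupling $2$, so letting $h\to0$ gives
\[
\eta^\eps(V(\be,\al))\le\max_{\al'\in\mathcal R}\eta^\eps(V(2,\al')).
\]
Finally let $\eps\to0$.
\end{proof}

\begin{theorem}\label{main}
Let $\be\ge2$ be real, and let $z_1,\dots,z_{2N}$ be any distinct points in cyclic order on the unit circle. Then all three statements \eqref{2.3} hold whenever $|u_j|\le r<1$, with $C$ depending only on $\be$. In particular, all zeros of $\Xi_N(\xi)$ lie on the unit circle.
\end{theorem}

\begin{proof}
Fix $u$ in the closed unit polydisc and take $c(X)=\prod_ju_j^{|\nu_j|}$. By Proposition \ref{P2.2}, $\eta_c(V(2,\al'))=0$ for every lattice $\al'$. Propositions \ref{P3.3} and \ref{maxp} give $\eta_c(V(\be,\al))=0$. Thus $\Xi_{\be,\al}(\lambda u)\ne0$ for $|\lambda|<1$, which is the first statement. The assertion about $\Xi_N$ follows from \eqref{1.4}.

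For $V$ of the form \eqref{3.1} we have $\widetilde P_V/P_V=\langle\mathcal E\rangle_u$. By \eqref{2.2}, $\widetilde P_V$ is a nonzero multiple of $P_V$ with rotated variables. So by the first statement $\eta_\pm$ are defined near $\mathcal K$. At coupling $2$, Proposition \ref{P2.2} and the value $\Lambda_V(0)=i\psi/2$ give $0<\im\Lambda_V<\pi$. Proposition \ref{maxp} then gives $0\le\im\Lambda_V\le\pi$ at $V=V(\be,\al)$, on the torus of any radius less than $1$. The maximum principle for pluriharmonic functions extends this to the open unit polydisc. The inequalities are strict because they are strict at $u=0$. This is the second statement.

Lastly, let $S$ be the supremum of $|\langle Q_I\rangle_{2,\al',u}|$ over $\al'\in\mathcal R$ and $|u_j|\le r$. Fix such a $u$ and a complex $\zeta$ with $|\zeta|>S$. Take $c(X)=(\zeta-Q_I(X))\prod_ju_j^{|\nu_j|}$. Again $\eta_c(V(2,\al'))=0$ for $\al'\in\mathcal R$, and hence $\eta_c(V(\be,\al))=0$. This says that $\langle Q_I\rangle_{\be,\al,\lambda u}\ne\zeta$ for $|\lambda|<1$. Since $\zeta$ was arbitrary, letting $\lambda\to1$ gives $|\langle Q_I\rangle_{\be,\al,u}|\le S$. Proposition \ref{P2.2} and Lemma \ref{L3.4} bound $S$ as required.
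\end{proof}

\subsubsection{Examples}\label{examples}
A M\"obius map multiplies $|z_j-z_k|$ by a factor of the form $m_jm_k$. Since $\sum_js_j=0$, the last product in \eqref{1.2} changes only by a constant. So \eqref{1.5} also holds for $2N$ ordered points of the real line. Put $L=2N-1$.
\begin{enumerate}
\item Linear lattice. On $\{0,1,\dots,L\}$ the one-body factor in \eqref{1.2} is proportional to
\[
w(x)=\binom Lx^{\be/2},
\]
a power of the Krawtchouk weight. For $\be\ge2$, the generating function of the number of particles at odd sites has all its zeros on the unit circle.

\item Exponential lattice. The same conclusion holds on $\{q^j:0\le j\le L\}$, $0<q<1$, for the number of occupied sites with $j$ odd and the weight
\[
w(q^j)=\bigg(\frac{q^{j(j+1)/2-jL}}{(q;q)_j(q;q)_{L-j}}\bigg)^{\be/2}.
\]

\item Four equally spaced points on the circle. Here $\Xi_2(\xi)=1+2^{2-\be/2}\xi+\xi^2$. Its zeros leave the circle for every $\be<2$, so the range in Theorem \ref{main} cannot be enlarged.
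\end{enumerate}

\section{The thermodynamic limit}
From now on $\al_j=\pi j/N$ with $j\in\mathbb Z/2N\mathbb Z$, and $\be>2$. Put $\delta=\min(1,(\be-2)/2)$. Constants may depend on $\be$ but never on $N$. We write $\langle\cdot\rangle_\xi$ when all $u_j=\xi^{1/2}$. Since $\gamma_I\le|I|^2$, Theorem \ref{main} gives
\begin{equation}\label{4.0}
|\langle Q_I\rangle_u|\le\frac{C\log(2|I|)}{1-r^2}\qquad(|u_j|\le r<1).
\end{equation}
We will show that each coefficient of the fugacity expansion behaves as in an insulator. The bounds of Theorem \ref{main} then carry this behaviour to the whole unit disc.

\subsection{The fugacity expansion}
The even sites are the zeros of $z^N-1$. This polynomial has modulus $2$ at the odd sites, and its derivative has modulus $N$ at the even sites. Therefore
\begin{equation}\label{4.1}
\frac{W(X)}{W(X_0)}=\prod_{j<k}d(k-j)^{\be\nu_j\nu_k},\qquad d(y)=N\Big|\sin\frac{\pi y}{2N}\Big|.
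\end{equation}

For a list of sites $x=(x_1,\dots,x_{2k})$, let $e_a=1$ if $x_a$ is odd and $e_a=-1$ otherwise. For $B\subset\{1,\dots,2k\}$ put $Q(B)=\sum_{a\in B}e_a$, and call $B$ neutral if $Q(B)=0$. Set
\[
\mathcal W(B)=\prod_{a<b,\ a,b\in B}d(x_b-x_a)^{\be e_ae_b}
\]
for neutral $B$, and $\mathcal W(B)=0$ otherwise. This vanishes when two sites in $B$ coincide. The exponential formula gives
\begin{equation}\label{4.2}
\begin{aligned}
\log\Xi_{\be,\al}(u)&=\sum_{k\ge1}\frac1{(2k)!}\sum_x\mathcal U(x)\prod_au_{x_a},\\
\mathcal U(x)&=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{B\in\mathcal P}\mathcal W(B),
\end{aligned}
\end{equation}
where $\mathcal P$ runs over the set partitions of $\{1,\dots,2k\}$. Only neutral lists contribute. For such a list let $D(x)$ be the least total lattice distance in a matching of its positive charges with its negative charges.

The proof of the next estimate orders the distances by a tree, as in the treatments \cite{GN,Sp} of the planar Coulomb gas.

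\begin{lemma}\label{L4.1}
For fixed $x_1$, the sum of $|\mathcal U(x)|D(x)^{1+\delta}$ over neutral lists $x$ of length $2k$ is at most $e^{Ck^3}$.
\end{lemma}

\begin{proof}
In this proof $K$ denotes any quantity bounded by $e^{Ck^3}$. Cut the circle at a largest gap, and relabel so that $x_1\le\dots\le x_{2k}$. In bounding $\mathcal U$ we may, by continuity, replace vanishing gaps by small positive ones. Gaps between unlike charges remain at least $1$. For $0<y\le x_{2k}-x_1$ we have $2N-y\ge y/4k$, and hence
\begin{equation}\label{4.3}
\frac y{4k}\le d(y)\le2y,\qquad|(\log d)^{(l)}(y)|\le C\,l!\Big(\frac{4k}y\Big)^l\quad(l\ge1).
\end{equation}

Split $\{1,\dots,2k\}$ at a largest gap, and repeat on each part until only singletons remain. The intervals so obtained are the nodes $c$ of a binary tree. For an internal node let $g_c$ be the gap at which it is split. For a singleton put $g_c=1$. For a node other than the root let $\lambda_c=g_c/g_{c'}$, where $c'$ is its parent. Note that $\lambda_c\le1$ for internal nodes. Write $a\wedge b$ for the smallest node containing $a$ and $b$. For an internal node with children $c_1,c_2$, define the nonnegative integer
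\[
m_c=\tfrac12\big(|Q(c_1)|+|Q(c_2)|-|Q(c)|\big).
\]
Collecting the powers of each $g_c$ gives
\begin{equation}\label{4.4}
\prod_{c\ne\rm root}\lambda_c^{|Q(c)|}=\prod_{c\ \rm internal}g_c^{-2m_c}.
\end{equation}
Let $\mathcal N$ be the set of neutral nodes other than the root. We claim that
\begin{equation}\label{4.5}
|\mathcal U(x)|\le K\prod_{c\ \rm internal}g_c^{-\be m_c}\prod_{c\in\mathcal N}\lambda_c.
\end{equation}

Introduce parameters $\tau_c\in[0,1]$ for $c\in\mathcal N$. For $a<b$ write $x_b-x_a$ as a sum of gaps. Multiply each gap by $\tau_c$ for every $c\in\mathcal N$ which contains both of its ends and is strictly contained in $a\wedge b$. Call the result $y_{ab}(\tau)$. It satisfies $g_{a\wedge b}\le y_{ab}(\tau)\le x_b-x_a\le2kg_{a\wedge b}$. For neutral $B$ put
\[
\mathcal W_\tau(B)=\prod_{c\in\mathcal N}\tau_c^{|Q(B\cap c)|}\prod_{a<b,\ a,b\in B}d(y_{ab}(\tau))^{\be e_ae_b},
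\]
and put $\mathcal W_\tau(B)=0$ otherwise. Define $\mathcal U_\tau$ from these weights as in \eqref{4.2}.

Suppose that $\tau_c=0$. Then the modified distance from a point outside $c$ to a point of $c$ does not depend on the latter. It follows that $\mathcal W_\tau(B)=\mathcal W_\tau(B\cap c)\mathcal W_\tau(B\setminus c)$ for every $B$. Indeed, the cross factors cancel if $B\cap c$ is neutral, and both sides vanish if it is not. Such a factorisation makes the connected function $\mathcal U_\tau$ vanish. Hence $\mathcal U$ is the integral over the unit cube of $\big(\prod_{c\in\mathcal N}\partial_{\tau_c}\big)\mathcal U_\tau$.

Fix a partition $\mathcal P$ into neutral blocks. Call $c\in\mathcal N$ cut if some $B\cap c$ is not neutral. By \eqref{4.3}, the product of all the pair factors is at most
\[
K\prod_{c\ne\rm root}\lambda_c^{\frac\be2\sum_BQ(B\cap c)^2}\le K\prod_{c\ \rm internal}g_c^{-\be m_c}\prod_{c\ \rm cut}\lambda_c.
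\]
Here we used \eqref{4.4}, and the fact that $\sum_BQ(B\cap c)^2$ is at least $|Q(c)|$, equals $1$ for singletons, and is at least $2$ for cut nodes.

For a nonempty $S\subset\mathcal N$, the derivative $\big(\prod_{c\in S}\partial_{\tau_c}\big)y_{ab}$ vanishes unless $S$ is a chain strictly inside $a\wedge b$. In that case it is at most $2kg_{c_0}$, where $c_0$ is the smallest member of $S$, and so at most $2kg_{a\wedge b}\prod_{c\in S}\lambda_c$. By \eqref{4.3}, each derivative $\partial_{\tau_c}$ falling on the pair factors therefore supplies a factor $\lambda_c$, at a total cost $K$. A derivative can fall on a power of $\tau_c$ only if $c$ is cut, and then the factor $\lambda_c$ is already present. Summing over partitions proves \eqref{4.5}.

Every $g_c$ occurring in \eqref{4.5} belongs to a node containing unlike charges, and so is at least $1$. We may therefore replace all $g_c$ by $\max(g_c,1)$, after which $\lambda_c\le1$ for every node. Let $G$ be the gap of the root, and let $g_*$ be the largest $g_c$ with $m_c\ge1$. By \eqref{4.4}, the right-hand side of \eqref{4.5} is at most
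\[
Kg_*^{2-\be}\prod_{c\ne\rm root}\lambda_c=Kg_*^{2-\be}G^{-1}\prod_{c\ \rm internal}g_c^{-1}.
\]

If $g_c>g_*$, then $m$ vanishes at $c$ and at all its ancestors. Descending from the neutral root, we see that the children of all these nodes are neutral. So the total charge to the left of the gap $g_c$ is zero. Matching the charges in increasing order thus crosses only gaps of size at most $g_*$, and $D(x)\le2k^2g_*$. Since $\be-2\ge2\delta$ and $1\le g_*\le G$, we conclude that
\[
|\mathcal U(x)|D(x)^{1+\delta}\le KG^{-\delta}\prod_{c\ \rm internal}g_c^{-1}\le K\prod_{c\ \rm internal}g_c^{-1-\delta/2k}.
\]
Given one of its sites, the list is determined by the $2k-1$ gaps and a permutation. Summing over these gives the lemma.
\end{proof}

The last bound is independent of $N$, and $d(y)\to\pi|y|/2$. By dominated convergence, each Taylor coefficient of $N^{-1}\log\Xi_N(\xi)$ has a limit. Up to constant factors these coefficients are the moments of the normalised counting measure $\rho_N$ of the zeros. By Theorem \ref{main}, $\rho_N$ therefore converges weakly to a probability measure $\rho$ on the unit circle. So the pressure
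\begin{equation}\label{4.6}
\mathsf P(\xi)=\lim_{N\to\infty}\frac1N\log\Xi_N(\xi)=\int\log|\xi-\zeta|\,d\rho(\zeta)
\end{equation}
exists and is real analytic for positive $\xi\ne1$. It extends continuously to $\xi=1$, since the functions $N^{-1}\log\Xi_N$ are $1$-Lipschitz in $\log\xi$.

We record one more consequence. Let $\chi$ be a function on the lattice, with values in $\mathbb R$ or $\mathbb R/2\pi\mathbb Z$, whose increments satisfy
\begin{equation}\label{4.7}
|\chi(j+1)-\chi(j)|\le C/\ell,\qquad\sum_j|\chi(j+1)-\chi(j)|\le C.
\end{equation}
Write $A_\chi=\sum_j\chi(j)\nu_j$, and correspondingly $A_\chi(x)=\sum_ae_a\chi(x_a)$. Using an optimal matching, we represent $A_\chi(x)$ as a signed sum of $D=D(x)$ increments. Then $|A_\chi(x)|\le Ck\min(1,D/\ell)$, and the sum of $|A_\chi|$ over the even translates of $x$ is at most $CD$. The sum of $A_\chi^2$ over these translates is thus at most $CkD^{1+\delta}\ell^{-\delta}$. Lemma \ref{L4.1} gives
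\begin{equation}\label{4.8}
\sum_{x_1,\dots,x_{2k}}|\mathcal U(x)|\,A_\chi(x)^2\le e^{Ck^3}\ell^{-\delta}.
\end{equation}

\subsection{The polarisation and the distribution of zeros}
For an integer $1\le\ell\le N$ put $w=1-\ell/N$. Define the odd increasing function $\chi_\ell$ on $[-N,N]$, with $\chi_\ell(\pm N)=\pm\pi$, by
\[
e^{i\chi_\ell(j)}=\frac{z_j-w}{1-wz_j},\qquad\text{and set}\qquad\Pi_\ell(\xi)=\big\langle e^{iA_{\chi_\ell}}\big\rangle_\xi.
\]
The formula for the Poisson kernel shows that
\begin{equation}\label{4.9}
0\le\chi_\ell(j+1)-\chi_\ell(j)\le\frac{C\ell}{\ell^2+j^2}.
\end{equation}
For $\ell=N$ we obtain $\Pi_N=\langle\prod_jz_j^{\nu_j}\rangle_\xi$, the average used by Resta \cite{Re} to define the polarisation of an insulator. At $\be=2$ it would equal $(1-\xi)/(1+\xi)$.

\begin{proposition}\label{P4.2}
One has $\re\Pi_\ell>0$ in $\D$ and $\Pi_\ell(0)=1$. As $\ell\to\infty$, $\Pi_\ell\to1$ locally uniformly in $\D$, uniformly in $N\ge\ell$.
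\end{proposition}

\begin{proof}
Apply Theorem \ref{main} to the points $e^{i\chi_\ell(j)}$. By M\"obius invariance they give the same averages as the $z_j$. By their symmetry under conjugation they have $\psi=\pi$. So \eqref{2.2} gives $\re\Pi_\ell>0$.

It follows that $|\im\log\Pi_\ell|<\pi/2$, and hence that the Taylor coefficients of $\log\Pi_\ell$ are bounded by $\pi$. By \eqref{4.2} and the reflection $x\mapsto-x$, the coefficient of $\xi^k$ is
\[
\frac1{(2k)!}\sum_x\mathcal U(x)\big(\cos A_{\chi_\ell}(x)-1\big).
\]
This tends to zero by \eqref{4.8}.
\end{proof}

\begin{theorem}\label{support}
For every $\be>2$ the support of $\rho$ is the whole unit circle. The pressure \eqref{4.6} is real analytic at every positive $\xi\ne1$, and is not analytic at $\xi=1$.
\end{theorem}

\begin{proof}
Suppose that $\rho(J)=0$ for an open arc $J$. We will show that the large $N$ limit of $\Pi_\ell$ then has zero real part on $J$, which is incompatible with Proposition \ref{P4.2}.

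We begin with observables depending on finitely many sites. By neutrality and translation by two sites, all the $|\nu_j|$ have the same average. Hence
\[
m(\xi):=\langle1-2|\nu_j|\rangle_\xi=\int\frac{\zeta+\xi}{\zeta-\xi}\,d\rho_N(\zeta).
\]
For a finite set $F$ of sites, consider the multi-affine polynomial $f(y)=\langle\prod_{j\in F}y_j^{|\nu_j|}\rangle_\xi$. It equals $1$ at $y=(1,\dots,1)$, and by Theorem \ref{main} it has no zero with all $|y_j|<|\xi|^{-1/2}$. On the diagonal we can therefore write
\begin{equation}\label{4.10}
f(\lambda,\dots,\lambda)=\prod_{l=1}^{|F|}\frac{1-a_l\lambda}{1-a_l},\qquad|a_l|^2\le|\xi|,\qquad\sum_l\frac{1-|a_l|^2}{|1-a_l|^2}=|F|\re m(\xi).
\end{equation}
The last identity comes from differentiating at $\lambda=1$. Each coefficient of $f$ is at most $|f(0)|=\prod_l|1-a_l|^{-1}$ in modulus. This is seen by setting the absent variables to zero and the others equal.

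By Montel's theorem we can pass to a subsequence $N\to\infty$ along which all these polynomials, for finite $F\subset\mathbb Z$, and all the functions $\Pi_\ell$ converge locally uniformly in $\xi\in\D$. We keep the same notation for the limits. By Hurwitz's theorem they retain the properties just listed, with $\rho$ in place of $\rho_N$.

Let $\xi$ tend to a point of $J$. Then $\re m(\xi)=O(1-|\xi|)$, so by \eqref{4.10} the numbers $|1-a_l|^{-1}$ stay bounded and $|a_l|\to1$. Thus the coefficients of $f$ stay bounded. Any limit point of $f$ is nonzero in the open unit polydisc, and its top coefficient has the same modulus as its constant term. For such a limit point put $f^*(y)=\overline{f(1/\bar y)}\prod_jy_j$. Then $|f^*/f|\le1$ in the polydisc, as one sees by applying the maximum principle to dilates of $f$. Equality holds at $0$, so $f^*/f$ is constant. Evaluating at $(1,\dots,1)$ gives $f^*=f$. We have shown that for real $\theta_j$,
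\begin{equation}\label{4.11}
\im\Big(e^{-\frac i2\sum_j\theta_j}f\big((e^{i\theta_j})_{j\in F}\big)\Big)\to0\qquad\text{as }\xi\text{ approaches }J.
\end{equation}

Next we approximate $\Pi_\ell$ by such observables. For $M\ge2$ let $\chi_{\ell,M}(j)$ equal $\chi_\ell(j)$ when $|j|\le M$, and $\pi\operatorname{sgn}j$ otherwise. Let $\Pi_{\ell,M}$ be the corresponding average. By neutrality it is the value of $f$ for $F=\{-M,\dots,M\}$ and
\[
\theta_j=(-1)^{j+1}\big(\chi_\ell(j)+\pi\big).
\]
These angles converge as $N\to\infty$. Since $\chi_\ell$ is odd, they sum to $\pm\pi$. By \eqref{4.11} and the reflection principle, the limit function $\Pi_{\ell,M}$ continues analytically across $J$ and is purely imaginary there.

At finite $N$, the difference $\chi_{\ell,M}-\chi_\ell$ is a combination of indicators of the arcs $\pm\{M+1,\dots,j\}$. By \eqref{4.9} the coefficients are $O(\ell/j^2)$. Interpolate linearly between $\chi_\ell$ and $\chi_{\ell,M}$, which changes only the phases of the $u_j$, and apply \eqref{4.0}. This gives, uniformly in $N$ and hence in the limit,
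\[
\Big|\log\frac{\Pi_{\ell,M}(\xi)}{\Pi_\ell(\xi)}\Big|\le\frac{C\ell\log M}{M(1-|\xi|)}.
\]
So $\Pi_{\ell,M}\to\Pi_\ell$ in $\D$. Also $|\Pi_\ell|\le2/(1-|\xi|)$. Therefore $\log|\Pi_{\ell,M}|\le C_\ell/\big|1-|\xi|\big|$ on both sides of $J$, uniformly in $M$.

We now use Levinson's log-log theorem \cite[Ch.~VII]{Ko}. It states that the holomorphic functions on a rectangle which satisfy $|g(x+iy)|\le H(y)$ form a normal family, provided $\int\log^+\log^+H(y)\,dy<\infty$. It applies in the coordinate $-i\log\xi$. Hence $\Pi_\ell$ also continues across $J$, with zero real part there.

The function $\re\Pi_\ell$ is the Poisson integral of a probability measure on the circle, and we have shown that this measure gives no mass to $J$. By Proposition \ref{P4.2} these measures converge weakly to the uniform measure as $\ell\to\infty$. This contradiction proves the first assertion.

Finally, for positive $\xi\ne1$ we have $1-2\xi\mathsf P'(\xi)=\int\frac{\zeta+\xi}{\zeta-\xi}\,d\rho(\zeta)$. If $\mathsf P$ were analytic at $1$, the integrals inside and outside the circle would continue each other near $1$. Stieltjes inversion would then make $\rho$ vanish near $1$.
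\end{proof}

\subsection{Charge fluctuations}
For $\xi>0$ the average $\langle\cdot\rangle_\xi$ refers to the probability measure on $N$-element subsets of the $2N$-th roots of unity proportional to
\begin{equation}\label{4.12}
\xi^{\#\{j\in X:\ j\ \rm odd\}}\prod_{j,k\in X,\ j<k}|z_j-z_k|^\be.
\end{equation}

\begin{theorem}\label{insulator}
Let $\be>2$ and $0<\xi\ne1$. There is a constant $C(\be,\xi)$ such that, under \eqref{4.12},
\[
\Var|X\cap I|\le C(\be,\xi)
\]
for every $N$ and every arc $I$. Moreover $\Var\sum_{j\in X}\phi(z_j)\to0$ as $N\to\infty$, for every real Lipschitz function $\phi$ on the circle.
\end{theorem}

\begin{proof}
Rotation by one site exchanges $\xi$ and $1/\xi$, so we may take $\xi<1$. Constants may now depend on $\xi$. Let $\ell\ge2$, and let $\chi$ be a real function which satisfies \eqref{4.7} and is supported on at most $C\ell$ sites. We claim that
\begin{equation}\label{4.13}
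\Var A_\chi\le C\exp\big(-c(\log\ell)^{1/4}\big),\qquad c>0.
\end{equation}

Decompose $\chi$ by its level sets. The whole circle carries no charge, and the proper arcs which occur have length at most $C\ell$ and bounded total weight. So \eqref{4.0} gives $|\langle A_\chi\rangle_u|\le C\log\ell$ on any fixed polydisc of radius less than $1$.

For complex $\zeta$ let $v(\zeta)=\langle A_\chi^2\rangle_\zeta-\langle A_\chi\rangle_\zeta^2=\sum_{k\ge1}v_k\zeta^k$. This is the derivative at $t=0$ of $\langle A_\chi\rangle_u$ along $u_j=\zeta^{1/2}\exp(t(-1)^{j+1}\chi(j))$. We may assume that $\chi$ is bounded by a constant, since adding a constant to $\chi$ does not change $A_\chi$. Fix $\xi<r<1$. Cauchy's estimate, first in $t$ and then in $\zeta$, gives the first of the bounds
\[
|v_k|\le Cr^{-k}\log\ell,\qquad|v_k|\le e^{Ck^3}\ell^{-\delta}.
\]
The second follows from \eqref{4.2} and \eqref{4.8}. Using the second for $k\le(\log\ell)^{1/4}$ and the first for larger $k$ proves \eqref{4.13}.

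The statement about $\phi$ is the case $\chi(j)=\phi(z_j)$ and $\ell=N$. For a proper arc $I$ put
\[
h_n(j)=\min\big(1,2^{-n}\operatorname{dist}(j,I^c)\big).
\]
Then $h_0$ is the indicator of $I$, and $h_n\to0$. Each difference $h_n-h_{n+1}$ satisfies the hypotheses of \eqref{4.13} with $\ell=2^{n+1}$ and absolute constants. Adding standard deviations gives
\[
(\Var Q_I)^{1/2}\le C\sum_{n\ge0}\exp(-cn^{1/4})<\infty.
\]
Since $|X\cap I|-Q_I$ is not random, the proof is complete.
\end{proof}

By Remark \ref{R2.3}, the conclusions of Theorems \ref{support} and \ref{insulator} both fail at $\be=2$.

\section{Concluding remarks}
The inter-relations of \cite{FL} express a symplectic ensemble exactly through one unitary ensemble. Proposition \ref{maxp} gives instead an inequality, valid for every $\be\ge2$, which involves the unitary ensembles on a family of deformed lattices. This is enough to locate the zeros of \eqref{1.4}, and to identify the phase of the gas at every $\be>2$ and $\xi\ne1$.

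Several questions are not settled here. We have not treated the part of the conjecture of \cite{F88} concerning $\be<2$. Nor does Lemma \ref{L3.5} cover the shifted products of differences used in \cite{FL}, since it relies on the interaction being exactly logarithmic.

We have also not determined the nature of the singularity at $\xi=1$. The unmodulated gas is expected to crystallise precisely when $\be>8$; see \cite{NS,SP}. By \eqref{4.6}, a jump of $\mathsf P'$ at $\xi=1$ occurs exactly when the Poisson integral of $\rho$ has a positive radial limit there. The results above thus express this prediction as a statement about the density of zeros at one point of the circle, but they do not prove it.

\end{document}
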